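\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\DDD}{\mathscr{D}}
\newcommand{\SSS}{\mathscr{S}}
\newcommand{\TTT}{\mathscr{T}}
\newcommand{\dslcp}{\mathit{DS}_{\!\mathit{lcp}}}
\newcommand{\lcp}{\mathit{lcp}}

\begin{document}

\title{Unbounded-Length Keys in Comparison-Driven Data Structures:
A Proof without Balanced Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Amir, Franceschini, Grossi, Kopelowitz, Lewenstein and Lewenstein proved that
a comparison-driven data structure can be made to handle strings at no
asymptotic cost, provided that its insertions find a neighbor of the new key.
The space grows by $O(n)$ words, operations on stored strings keep their time
bounds, and an operation on an outside string $y$ takes $O(|y|)$ additional
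time.

We give a simpler, self-contained proof, with the same deterministic
worst-case overhead. The main task is to maintain the longest common prefixes
of a sorted list of strings. We do so with one routine that keeps roughly
evenly spaced hubs in a growing list. It runs independently at each scale, and
a bitwise AND finds a hub shared by two given items. The proof needs no
balanced tree, no largest-first scheduling, and no data structure for order
maintenance or lowest common ancestors.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Search structures are usually analyzed as if two keys could be compared in
constant time. For strings, records or long numbers this is false, and direct
use of the same structure multiplies its running time by the key length.
Grossi and Italiano~\cite{GI} removed this factor for linked structures with
suitable access paths. Their search procedure was recently simplified
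in~\cite{EGGK}, still under a condition on the access paths.

The main theorem of Amir et al.~\cite[Theorem~2]{AFGKLL}, which grew out
of~\cite{FG,AKLL}, needs no such condition. It rests on the $\dslcp$ list, a
dynamic sorted list of strings that reports the length of the longest common
prefix of any two members in constant time. Nearly all the difficulty lies in
maintaining this list in the worst case. The construction in~\cite{AFGKLL}
uses a weight-balanced B-tree, with ancestor vectors at the leaves and with
prefix and suffix minima at the internal nodes. These must be repaired
gradually when nodes split, while queries and other splits go on. Below the
tree are buckets, which are split largest first according to a lemma of
Levcopoulos and Overmars. Each bucket is in turn a multiway tree of small
Cartesian trees.

The other route that we know stores the strings in a compacted trie and
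invokes the dynamic lowest common ancestor structure of Cole and
Hariharan~\cite{CH}; see \cite[Section~1]{AFGKLL} and~\cite{GKKLS}. This moves
the difficulty into~\cite{CH}. Even maintaining just the order of a list in
constant worst-case time is intricate~\cite{DS,Kop}. The recent, formally
verified solution of Firsov~\cite{Fir} retains both the weight-balanced tree
and the largest-first queue.

In this paper we avoid these components by means of two observations. First, a
range minimum computed at any earlier time is still good enough to answer
queries, so stored minima need no repair. Second, the subdivisions of the list
at different scales need not be nested. At each scale we mark some items as
hubs, and every item records its range minimum to the few hubs near it.
Nearby hubs get different colors. For two given items, a color that they share
at the highest possible scale must then belong to a shared hub. The work at
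one scale never affects another, and the scheduling analysis reduces to one
invariant: a block of the list has at most $3s$ items when a round of $s$
insertions begins.

Several ingredients are borrowed. The reduction to the $\dslcp$ list is that
of~\cite{AFGKLL}. The first observation above is a form of their monotonicity
property, and they too find a level by comparing packed words. Answering a
range query through a precomputed middle point goes back to~\cite{Yao,AS}.
Coloring a net at every scale is a device of Assouad~\cite{Ass}, and
hierarchies of nets underlie dynamic distance oracles such as~\cite{BGKLR}. We
also use indirection~\cite{DS}, tabulated Cartesian trees~\cite{GBT,FH} and
global rebuilding~\cite{Ove}, and we prove what we need of each. Our
contribution is the worst-case hub routine and its use in place of the tree,
the bucket queue and the trees inside the buckets. We have not tried to make
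the constants small.

Section~\ref{sec:technique} states the main theorem and reduces it to the
$\dslcp$ list. Section~\ref{sec:list} builds the list, which completes the
proof without appeal to any outside result. Section~\ref{sec:suffixes}
recovers the constant insertion time that~\cite{AFGKLL} uses for suffixes. That
addition alone uses a cited tool, for ranking a number in a very small set.

\section{The Transformation for Strings}
\label{sec:technique}

We work on a RAM in which a word holds a pointer or a string length. Symbols
come from an arbitrary ordered alphabet and are only compared. A string is
given by a reference and its length, and it ends with a unique smallest
endmarker. Logarithms are binary.

Let $\lcp(x,y)$ be the length of the longest common prefix of $x$ and $y$.
Once it is known, $x$ and $y$ can be compared in constant time. Directly from
the definition,
\begin{equation}
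\label{eq:lcp}
\lcp(x,z)\ \ge\ \min\{\lcp(x,y),\lcp(y,z)\},
\end{equation}
with equality if the two terms on the right differ, and also if
$x\le y\le z$.

A \emph{$\dslcp$ list} is a sorted, doubly linked list $L$ of strings, whose
entries are accessed by pointers. We keep an empty string $\epsilon$
permanently at its front. There are three operations.
\begin{itemize}
\item \emph{Query}: return $\lcp(u,v)$ for two entries $u,v$.
\item \emph{Insert} $y$ between consecutive entries $x^-\le y\le x^+$, given
  $\lcp(x^-,y)$ and $\lcp(y,x^+)$. At the end of the list $x^+$ is absent.
\item \emph{Remove} an entry.
\end{itemize}

\begin{theorem}
\label{thm:list}
A $\dslcp$ list with $n$ entries can be maintained deterministically in $O(n)$
words. In the worst case, a query or a removal takes $O(1)$ time, and an
insertion takes $O(1+\ell)$ time, where $\ell$ is the larger of the given
$\lcp$ values.
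\end{theorem}

We prove Theorem~\ref{thm:list} in Section~\ref{sec:list}. Since
$\ell\le|y|$, it yields the main theorem of~\cite{AFGKLL} in full.

\begin{theorem}
\label{thm:main}
Let $\DDD$ be a data structure that accesses its keys only by comparisons, and
in which inserting a key identifies its predecessor or its successor. Suppose
that $\DDD$ stores $n$ keys in $\SSS(n)$ words. Then there is a version
$\DDD'$ of $\DDD$ for strings with the following bounds, where $\TTT(n)$ is
the cost in $\DDD$ of the operation in question.
\begin{itemize}
\item The space is $\SSS(n)+O(n)$ words, not counting the strings themselves.
\item An operation on $O(1)$ stored strings takes $O(\TTT(n))$ time.
\item An operation involving a string $y$ that is not stored takes
  $O(\TTT(n)+|y|)$ time.
\end{itemize}
\end{theorem}

The rest of this section derives Theorem~\ref{thm:main} from
Theorem~\ref{thm:list}, following~\cite{AFGKLL}.

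\subsection{Comparing against an outside string}

\begin{lemma}
\label{lem:fly}
For any string $y$, a sequence of $g$ online requests for $\lcp(x,y)$ with
$x\in L$ can be served in $O(g+|y|)$ time.
\end{lemma}

\begin{proof}
Keep an entry $z$ and the number $m=\lcp(z,y)$, initially $\epsilon$ and $0$.
Given $x$, query $k=\lcp(x,z)$. If $k<m$, the answer is $k$
by~\eqref{eq:lcp}. Otherwise $\lcp(x,y)\ge m$, so we find it by scanning $x$
and $y$ from position $m+1$. We then set $z$ to $x$ and $m$ to the answer.
Every matching symbol increases $m$, which never decreases and is at most
$|y|$.
\end{proof}

\subsection{Simulating a comparison-driven data structure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run $\DDD$ unchanged and keep its keys in a $\dslcp$ list $L$, with equal keys
sharing one entry. A comparison of two stored keys costs one query. An
operation makes $O(\TTT(n))$ comparisons between an outside argument $y$ and
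stored keys, and these cost $O(\TTT(n)+|y|)$ by Lemma~\ref{lem:fly}. If there
are several outside arguments, compare them with each other once, at the
start.

Leave $L$ fixed during the operation, and afterwards apply the operation's
updates to it in order. A removal costs $O(1)$. For the insertion of $y$,
the structure $\DDD$ has identified one neighbor and $L$ gives the other.
Scanning both against $y$ takes $O(|y|)$ time. This either shows that $y$
already has an entry, or gives the $\lcp$ values with which we insert it in
$O(|y|)$ time.
\end{proof}

The overhead is deterministic and worst-case, so $\TTT(n)$ may be a worst-case,
amortized or probabilistic bound.

\section{\boldmath Construction of the $\dslcp$ List}
\label{sec:list}

We first restate the problem in terms of a list that only grows.

A \emph{growing list} starts with one item, its \emph{head}, and changes only
by the insertion of an item immediately after another. We write $u<v$ if $u$
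precedes $v$. Adjacent items are joined by a \emph{link}, which receives a
weight when it is created. The \emph{distance} between two items is the number
of links between them, and it never decreases.

For $u\le v$, consider the left-to-right paths from $u$ to $v$ made of present
\emph{or former} links. The minimum weight on any one such path is called a
\emph{value} for $(u,v)$; the empty path has value $\infty$. We shall use two
immediate properties.
\begin{itemize}
\item A value for $(u,v)$ remains one forever.
\item The minimum of a value for $(u,p)$ and a value for $(p,v)$ is a value
  for $(u,v)$.
\end{itemize}

We represent $L$ by a growing list $M$ with head $\epsilon$. A removal from
$L$ leaves $M$ unchanged. To insert $y$, let $x$ be whichever of $x^-$ and
$x^+$ has the larger $\lcp$ with $y$, and let $\ell=\lcp(x,y)$. Put $y$ in $M$
immediately after $x$ if $x=x^-$, and immediately before $x$ if $x=x^+$. The
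link between $x$ and $y$ gets weight $\ell$. If $y$ subdivides a link between
$x$ and some item $z$, then the link between $y$ and $z$ inherits its weight.
Thus the entries of $L$ appear in $M$ in sorted order, and an insertion adds
the single number $\ell$ to the sequence of weights.

\begin{lemma}
\label{lem:value}
If $u<v$ are both in $L$, then every value for $(u,v)$ equals $\lcp(u,v)$.
\end{lemma}

\begin{proof}
We use induction on the updates. A removal changes nothing. For an insertion
assume $x=x^-$, the other case being symmetric. Only paths containing $y$ are
new, and we apply~\eqref{eq:lcp} to the three kinds.

A path from $u$ to $y$ ends with the link $xy$, so its minimum is
$\min\{\lcp(u,x),\ell\}=\lcp(u,y)$.

A path from $y$ to $v$ has the same weights as an old path from $x$ to $v$.
Its minimum is therefore $\lcp(x,v)=\min\{\ell,\lcp(y,v)\}$. This equals
$\lcp(y,v)$, because $\lcp(y,v)\le\lcp(y,x^+)\le\ell$.

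A path from $u$ to $v$ through $y$ consists of one path of each of these
kinds, so its minimum is $\min\{\lcp(u,y),\lcp(y,v)\}=\lcp(u,v)$.
\end{proof}

It now suffices to find \emph{some} value for a given pair of items. The
strings play no further part, and removed strings need not stay in memory.

Until Section~\ref{sub:assemble} we assume that $M$ never has more than $N$
items, where $N$ is known and exceeds a suitable constant, and we allow $O(N)$
time for initialization. An \emph{oracle for the range $[\alpha,\beta]$} is a
constant-time procedure that, given distinct items $u,v$ of $M$, either fails
or returns a value for $(u,v)$. It must succeed if $u<v$ and their distance is
in $[\alpha,\beta]$. We shall cover all distances with three oracles, each
built on the routine of the next subsection.

\subsection{Hubs and windows}
\label{sub:hubs}

We mark some items of a growing list as \emph{hubs}. Some time after its
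creation a hub becomes \emph{ready}. Both changes are permanent, and the head
is a ready hub from the start. A \emph{block} consists of a ready hub and all
items up to, but excluding, the next ready hub. An item \emph{knows} a hub if
it holds a record with a pointer to the hub, the side on which the hub lies,
and a value for the pair.

\begin{lemma}
\label{lem:hubs}
For any integer $s\ge1$, the following can be maintained in a growing list
with $O(1)$ words per item and $O(1)$ worst-case time per insertion.
\begin{enumerate}
\item[(a)] Any two hubs are at distance at least $s$. Every block has at most
  $4s$ items and at most one hub that is not ready.
\item[(b)] Every item knows all ready hubs within distance $16s$, and it knows
  no hub at a greater distance.
\item[(c)] Every hub has a fixed color in $\{1,\dots,97\}$. Distinct hubs
  within distance $48s$ have different colors.
\end{enumerate}
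The nearest ready hub on either side of an item can be found in $O(1)$ time.
Moreover, each new hub may be given a \emph{preparation} of $O(s)$
constant-time steps, which is completed before the hub becomes ready.
\end{lemma}

\begin{proof}
Keep the hubs in a doubly linked list, in order. By (a) and (b), an item knows
at most $33$ hubs, including the nearest ready one on each side. Its records
and the list of hubs therefore identify these two, and its block, in constant
time.

\emph{Windows.} The items that know a hub $p$ form an interval around $p$, its
\emph{window}, with at most $16s$ items on each side. We store the two ends of
the window and the sizes of its two sides. When an item joins the window, its
value is the minimum of the value held by its neighbor toward $p$ and the
weight of the link to that neighbor.

An item inserted after $x$ joins every window containing $x$. If a side then
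has $16s+1$ items, its outermost item discards its record of that hub. All
this takes constant time. Call a side \emph{full} if it has $16s$ items or
reaches the end of the list. Insertions keep full sides full. Hence (b) holds
as long as we fill both sides before declaring a hub ready.

\emph{Rounds.} Divide the insertions into each block into rounds of $s$
insertions. During a round, the block of the ready hub $p$ performs the
following task. The task has $O(s)$ steps, so a constant number of steps after
each insertion completes it within the round.
\begin{enumerate}
\item Starting from $p$, move to the next item $2s$ times. If this meets a hub
  or runs off the list, stop the task.
\item Otherwise let $q$ be the item reached after $s$ moves. Make $q$ a hub,
  with a color not used by the $48$ nearest hubs on either side.
\item Extend the window of $q$, one item at a time, until both sides are full.
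  Then carry out the preparation of $q$.
\end{enumerate}
If $q$ was created, it becomes ready at the end of the round. This cuts the
block in two, and both parts begin new rounds.

The walk visited $s$ items of the block on each side of $q$, so hubs are at
least $s$ apart. It follows that step~2 avoids the colors of all hubs within
distance $48s$. Since distances never decrease, (c) holds.

It remains to bound the blocks. We claim that a block has at most $3s$ items
at the start of each round, and hence at most $4s$ at all times. This is true
initially. If the task stops in step~1, then the walk has visited every item
that was in the block when the round began. There were thus at most $2s$ such
items, and there are at most $3s$ when the round ends. Otherwise the block
ends the round with at most $4s$ items and is cut into two parts of at least
$s$ items each, so each part has at most $3s$.
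\end{proof}

By (a), any $4s$ consecutive items include a ready hub.

\subsection{Labels for distant items}
\label{sub:far}

\begin{lemma}
\label{lem:far}
For any integer $t$ with $1\le t\le\lceil\log N\rceil$, an oracle for the range
$[20t,2^t]$ can be maintained in $O(N)$ words with $O(1)$ worst-case time per
insertion.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:hubs} to $M$ with $s=t$, and let $P$ be the sequence of
its ready hubs. Keep $t$ separate copies $P_0,\dots,P_{t-1}$ of $P$ as growing
lists, and apply Lemma~\ref{lem:hubs} to $P_i$ with $s=2^i$. A hub of $M$ and
its copies point to each other, and we give them the same name.

The preparation of a new hub $q$ of $M$ inserts $q$ into
$P_0,\dots,P_{t-1}$, one list per step. In each list its neighbors are the
ready hubs of $M$ next to it. It knows them, and we use the values in those
records as the weights of the new links. A value in $P_i$ is therefore a value
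in $M$. Each $P_i$ consists of $P$ and at most one further item per block of
$M$. Hence
\begin{equation}
\label{eq:stretch}
\text{items at distance $\delta$ in $P$ are at distance between $\delta$ and
$2\delta$ in $P_i$.}
\end{equation}
Each of the $t$ lists has at most $1+N/t$ items, so the space is $O(N)$.

Every hub $a$ of $M$ has two bit vectors, $\mathit{right}(a)$ and
$\mathit{left}(a)$. Their positions are the pairs $(i,c)$ of a level $i$ and a
color $c$, in lexicographic order. Bit $(i,c)$ of $\mathit{right}(a)$ is set if,
in $P_i$, the item $a$ knows a hub $h\ge a$ of color $c$. The vector
$\mathit{left}(a)$ is defined in the same way with $h\le a$. By (b) and (c)
there is at most one such $h$, so a bit is set or cleared exactly when the
corresponding record is created or discarded. The vectors have $97t=O(\log N)$
bits. We can thus AND two of them and find the highest set bit in constant
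time, using a table for pieces of $\lfloor\log N\rfloor$ bits.

Given $u$ and $v$, the oracle proceeds as follows. It fails if an object that
it asks for does not exist.
\begin{enumerate}
\item Let $a$ be the first item of $P$ with $a\ge u$, and let $b$ be the last
  with $b\le v$.
\item Let $(j,c)$ be the highest bit set in both $\mathit{right}(a)$ and
  $\mathit{left}(b)$. Let $h\ge a$ and $h'\le b$ be the corresponding hubs of
  $P_j$.
\item If $h\ne h'$, fail. Otherwise return the minimum of the recorded values
  for $(u,a)$, $(a,h)$, $(h,b)$ and $(b,v)$.
\end{enumerate}
Any number returned is a value for $(u,v)$, since then
$u\le a\le h\le b\le v$.

Suppose that $u<v$ and that their distance is in $[20t,2^t]$. The interval
from $u$ to $v$ contains at least five items of $P$, so the distance $\delta$
between $a$ and $b$ in $P$ satisfies $4\le\delta\le2^t$. Choose the level $i$
with $4\cdot2^i\le\delta<8\cdot2^i$. By~\eqref{eq:stretch}, the interval from
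$a$ to $b$ in $P_i$ contains a ready hub of $P_i$. This hub is within distance
$2\delta<16\cdot2^i$ of both $a$ and $b$, so both know it. The two vectors thus
have a common bit at level $i$, and so $j\ge i$. In $P_j$, the distance between
$h$ and $h'$ is at most
\[
16\cdot2^j+2\delta+16\cdot2^j\ \le\ 48\cdot2^j .
\]
They have the same color, so $h=h'$ by (c), and the oracle succeeds.
\end{proof}

\subsection{Tables for nearby items}
\label{sub:near}

\begin{lemma}
\label{lem:near}
For $s=O(\log\log N)$, an oracle for the range $[1,s]$ can be maintained in
$O(N)$ words, so that an insertion with new weight $\ell$ takes $O(1+\ell)$
worst-case time. Starting from the head alone, $n$ insertions at the right end
can be done in $O(n)$ total time, whatever their weights.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:hubs} with this $s$. Associate with a block the sequence
of weights of the links that leave its items to the right. An insertion adds
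$\ell$ to the sequence of one block. Store the sequence in an array of $4s$
cells, in arbitrary order. Each link remembers the index of its cell, and a
link that inherits a weight inherits the index too.

Each block also stores the \emph{Cartesian tree} of its sequence, with ties
merged. The root lists, from left to right, the cell indices of all
occurrences of the minimum. Its subtrees are the trees of the possibly empty
runs into which these occurrences cut the sequence. The minima of any interval
of the sequence are its members in the highest node that meets it. The tree
therefore determines the positions of the minima of every interval, and hence
also the tree of every interval.

The tree contains no weights and takes $O(s\log s)=o(\log N)$ bits. So any
polynomial-time function of a tree and $O(1)$ indices can be tabulated in
$2^{O(s\log s)}=O(N)$ time, and then evaluated by one lookup.

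\emph{Queries.} If $u<v$ are at distance at most $s$, the links between them
form an interval of one block, or a suffix of one block and a prefix of the
next. We recognize these two situations from the blocks and their trees, and
fail in all others. At most two lookups locate the minimum weight, which is a
value for $(u,v)$.

\emph{Cutting a block.} The preparation of a new hub copies the array of its
block, and from the start of the copying every write goes to both arrays. When
the hub becomes ready, it takes the copy, and two lookups give the trees of the
two parts. No index changes.

\emph{Insertions.} The search for the insertion point follows a path from the
root, on which the weights are strictly increasing nonnegative integers. Walk
down this path, one lookup per node, to the first node of weight at least
$\ell$. This takes $O(1+\ell)$ steps. The new weight joins that node if the
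weights are equal, replaces it as the root of its run if $\ell$ is smaller, and
forms a leaf if there is no such node. In each case the runs below the new
weight are intervals of the old sequence. The new tree is thus determined by
the old tree, the insertion point, the outcome of the walk and the choice of a
free cell. One lookup gives a free cell and the new tree.

For the initial insertions at the right end, search the path from the bottom
instead. Its length is the number of distinct suffix minima of the last block.
An insertion removes from the path every node of weight greater than $\ell$
and adds at most one node. Cutting the block does not lengthen the path. These
searches therefore take $O(n)$ steps in total.
\end{proof}

\subsection{Assembling the operations (Theorem~\ref{thm:list})}
\label{sub:assemble}

Let $t_1=\lceil\log N\rceil$ and $t_2=\lceil\log(20t_1)\rceil$. Use
Lemma~\ref{lem:near} with $s=20t_2$, and use Lemma~\ref{lem:far} with $t=t_2$
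and with $t=t_1$. These three independent oracles cover the ranges
\[
[1,\,20t_2],\qquad[20t_2,\,20t_1],\qquad[20t_1,\,N].
\]
To query two distinct entries, try all three oracles on $(u,v)$ and on $(v,u)$.
At least one attempt succeeds, and every successful attempt returns
$\lcp(u,v)$ by Lemma~\ref{lem:value}. For $u=v$ return $|u|$. This gives the
time bounds of Theorem~\ref{thm:list}, in one memory region of $O(N)$ words.

Global rebuilding keeps $N$ proportional to the size of $L$. Store with each
entry of $L$ its $\lcp$ with the next entry; a removal replaces two of these
numbers by their minimum. Divide the updates into phases, where a phase that
begins with $n\ge1$ entries lasts for $\lceil n/2\rceil$ updates. During a
phase the current structure serves all operations. Meanwhile a background
process builds the next structure, with $N=3n$ or the required constant if
that is larger. It initializes the structure, appends the entries that were in
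$L$ when the phase began, and then replays the updates of the phase in order.

To make this possible, an entry saves its successor pointer and its $\lcp$
value before they first change in a phase, and a removed entry is freed only
when its removal is replayed. Each entry points to its items in both
structures.

For some constant $c$, the background process starts with at most $cn$ steps
of work, and an update adds at most $c(1+\ell)$ steps, where $\ell=0$ for a
removal. Let each update run the process for $3c(1+\ell)$ steps, or until no
work is left. The outstanding work then falls by at least $2c$, or to zero,
with every update. At the end of the phase the new structure is therefore up to
date, and it replaces the old one. It is discarded after the following phase.
By then it has received at most $3n$ items, and $L$ has had $\Theta(n)$ entries
throughout its life. This proves Theorem~\ref{thm:list}, and with it
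Theorem~\ref{thm:main}.\qed

\medskip
An oracle can succeed on $(u,v)$ only if $u<v$. With all weights equal to zero,
the same construction thus solves order maintenance in constant worst-case
time and linear space.

\section{Constant-Time Insertion and the Case of Suffixes}
\label{sec:suffixes}

When the keys are the suffixes of one text, an insertion cannot afford
$O(\ell)$ time. The only step above that takes more than constant time is the
walk in Lemma~\ref{lem:near}, which locates a new weight among
$O(\log\log N)$ old ones. An update of the Cartesian trees
in~\cite[Section~3.2]{AFGKLL} also has to locate the new weight, although the
step is not spelled out there.

We use the dynamic fusion node of P\u{a}tra\c{s}cu and
Thorup~\cite[Section~3]{PT}: \emph{on a word RAM with $w$-bit words and
multiplication, a set of at most $k\le w^{1/4}$ one-word integers can be kept
deterministically in $O(k)$ words, with insertion, deletion, membership and
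rank in constant worst-case time.} The rank of an integer is the number of
smaller elements in the set. This gives \cite[Theorem~1]{AFGKLL}.

\begin{theorem}
\label{thm:constant}
The insertion time in Theorem~\ref{thm:list} can be reduced to $O(1)$ in the
worst case.
\end{theorem}

\begin{proof}
With each array of Lemma~\ref{lem:near}, keep a fusion node for the distinct
numbers in its $4s$ cells. Unused cells are included, and the first array
starts out filled with zeros. Since $N$ exceeds a suitable constant,
$4s\le w^{1/4}$. Add to the encoding of the tree the rank of the number in each
cell. The encoding still has $O(s\log s)$ bits.

Suppose that $\ell$ is to be written into a cell. The ranks show whether the
overwritten number occurs in another cell; if it does not, delete it from the
fusion node. Then find the rank of $\ell$, and insert $\ell$ if it is absent.
These answers determine all the new ranks, which in turn determine the outcome
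of the walk. One lookup therefore updates the encoding.

A fusion node occupies $O(s)$ consecutive words, so a preparation can copy it
together with the array. When a block is cut, both parts inherit the ranks. In
Section~\ref{sub:assemble}, every $1+\ell$ now becomes $1$.
\end{proof}

\begin{corollary}
If the keys of $\DDD'$ are the suffixes of a string $y$, inserted from the
shortest to the longest, then $ay$ can be inserted in $O(\TTT(n))$ time for any
symbol $a$.
\end{corollary}

\begin{proof}
As in~\cite[Section~5]{AFGKLL}, let the entry of each suffix $bz$ point to the
entry of $z$. Then $\lcp(ay,bz)$ is $0$ if $a\ne b$, and it is $1+\lcp(y,z)$
otherwise. Each comparison with $ay$, and each of the two values needed to
insert it, thus costs at most one query. Theorem~\ref{thm:constant} performs
the insertion into $L$.
\end{proof}

The applications in~\cite{AFGKLL} use the $\dslcp$ list only through its
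operations, so the list built here can be substituted in all of them.

\end{document}
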